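\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\detp}{\det\nolimits_+}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
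\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\leq=\leqslant
\let\geq=\geqslant

\title{Phase Synchronization Under Large Noise:\\ The Sharp Tightness Threshold and a Benign Landscape Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the noise level at which the semidefinite relaxation of phase synchronization stops being exact, and we show that the non-convex landscape stays benign well past that level. Let $n$ be the number of phases and $\sigma$ the level of the Gaussian noise. We first study the relaxation. With high probability, its solution has rank one when $\sigma^2\leq(1-\ep)n/\log n$, and it has no rank-one solution when $(1+\ep)n/\log n\leq\sigma^2\leq cn$. The logarithm in the theorem of Zhong and Boumal is therefore necessary, which answers a question of Bandeira in the negative. We then study the likelihood itself. When $\sigma^2\leq(1-\ep)n/\log\log n$, with high probability it has exactly one second-order critical point up to a global phase. Hence there is a range of noise levels in which gradient flow finds the maximum likelihood estimator from almost every starting point, while the relaxation does not return it.
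\end{abstract}

\section{Introduction}

Many estimation tasks ask for absolute orientations when only noisy relative orientations can be measured. The basic model for such tasks is phase synchronization \cite{Sin11}. One observes noisy versions of the products $z_j\bar z_k$ of $n$ unknown complex numbers of modulus one, and computes the maximum likelihood estimator (MLE) $\hat x$ by solving
\begin{equation}\label{eq:mle}
\max_{x\in\TT^n}\ \Phi(x):=\frac{1}{2n}x^*Yx,\qquad \TT^n:=\{x\in\CC^n:|x_1|=\dots=|x_n|=1\}.
\end{equation}
We work under the standard Gaussian model.

\begin{assumption}
$Y=zz^*+\sigma W$, where $z\in\TT^n$ and $\sigma>0$. The matrix $W$ is Hermitian with zero diagonal, and $(W_{jk})_{j<k}$ are i.i.d.\ standard complex Gaussians with $\EE|W_{jk}|^2=1$.
\end{assumption}

Problem \eqref{eq:mle} is non-convex. It is usually attacked by convex relaxation or by local search.

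\paragraph*{Semidefinite Relaxation.}
The standard relaxation is
\begin{equation}\label{eq:sdp}
\max\ \tr(Y\mathsf X)\quad\text{subject to}\quad \mathsf X\succeq0,\quad \mathsf X_{11}=\dots=\mathsf X_{nn}=1 .
\end{equation}
It is called \emph{tight} if it has a rank-one solution, which is then $\hat x\hat x^*$. Tightness is often observed even though $\hat x\neq z$, and explaining this was posed as an open problem in \cite{BKS14}. Bandeira, Boumal and Singer \cite{BBS17} proved tightness for $\sigma\leq cn^{1/4}$, and their experiments suggested that it lasts until $\sigma$ is of order $\sqrt n$. Bandeira \cite[Open Problem 10.2]{Ban16} asked whether it lasts essentially as long as the MLE is correlated with $z$.

The closest earlier result is due to Zhong and Boumal \cite{ZB18}, who proved tightness for $\sigma\leq c\sqrt{n/\log n}$. At higher noise, the relaxation remains statistically optimal as long as $\sigma^2=o(n)$ \cite{GZ22}, and Zhang \cite{Zha} bounded its distance from the MLE by a quantity of the form $\exp(-cn/\sigma^2)$. Non-rigorous predictions for $\sigma\asymp\sqrt n$ are given in \cite{JMR16}. These results do not decide whether the logarithm in \cite{ZB18} can be removed.

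\paragraph*{Landscape.}
We call the landscape of \eqref{eq:mle} \emph{benign} if every second-order critical point is a global maximizer. Boumal \cite{Bou16} proved this for $\sigma\leq cn^{1/6}$. Convergence of the spectrally initialized generalized power method was then proved for $\sigma\leq cn^{1/4}$ \cite{LYS17} and for $\sigma\leq c\sqrt{n/\log n}$ \cite{ZB18}. Recent landscape criteria are based on the condition number of a dual certificate \cite{Lin23,REW24,McR25}. The complex version in \cite{McR25}, combined with the entrywise bounds of \cite{ZB18}, also reaches $\sigma\leq c\sqrt{n/\log n}$.

To our knowledge, all existing guarantees for computing the exact MLE in this model prove along the way that \eqref{eq:sdp} is tight. This leads to the following question.
\begin{center}
\textit{Where exactly does tightness break, and does the benign landscape break with it?}
\end{center}

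\paragraph*{Our Contributions.}
The answer involves two different noise levels, $\sigma^2=n/\log n$ and $\sigma^2=n/\log\log n$.
\begin{itemize}
\item In Section \ref{sec:sdp}, we prove that tightness has a sharp threshold at $\sigma^2=n/\log n$. Just above the threshold, the correlation between the MLE and $z$ still tends to one. So the answer to Bandeira's question is no.
\item In Section \ref{sec:landscape}, we prove that the landscape is benign for $\sigma^2\leq(1-\ep)n/\log\log n$. This enlarges the known range of $\sigma^2$ by a factor of order $\log n/\log\log n$, and it separates local search from the relaxation.
\end{itemize}

The guiding idea comes from the work of Liu, Wang and Wu \cite{LWW23} on phase retrieval. They showed that one extreme sample can destroy local convexity, at a logarithmic threshold. Their witness is selected using one part of the randomness and is turned into a direction of negative curvature using an independent part. They also showed that a weaker benign property survives, by truncating the extreme samples and treating them apart from the rest.

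Here the extreme samples are the nodes whose local field is almost zero. These fields are evaluated at a random optimizer, so we replace the add-one decoupling of \cite{LWW23} by Kac--Rice conditioning. We then carry out the truncation inside a random determinant, using log-concavity; see Section \ref{sec:trunc}. The idea of proving uniqueness by showing that a Kac--Rice count has the smallest possible mean comes from the study of topological trivialization \cite{FL14,BCNS22}.

\subsection{Notations}

Replacing $Y$ by $\diag(z)^*Y\diag(z)$, we assume that $z=\one$, the all-ones vector. We write $x_j=e^{i\theta_j}$ and
\[
v:=\frac{\sigma^2}{2n},\qquad \tau:=\frac vn,\qquad \mu=\mu(x):=\frac1n\sum_{j=1}^nx_j .
\]
For a vector $h$, let $\av f(h):=\frac1n\sum_jf(h_j)$. Let $V:=\one^\perp\subset\RR^n$, and let $P$ be the orthogonal projection onto $V$. For a symmetric operator $M$ on $V$, let $\detp M:=\det M$ if $M\succ0$, and $\detp M:=0$ otherwise. This function is continuous, log-concave and nondecreasing in the semidefinite order.

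The letters $C$ and $c$ stand for absolute positive constants that can change between occurrences, and $C_\ep,c_\ep$ may depend on $\ep$. ``With high probability'' (w.h.p.) means with probability tending to one as $n\to\infty$.

\section{The Break of Tightness}\label{sec:sdp}

For $x\in\TT^n$, let $Z=Z(x):=\frac1n\diag(x)^*Y\diag(x)$, and define
\[
H:=\diag\big((\re Z)\one\big)-\re Z,\qquad T:=\im Z,\qquad S:=H-iT .
\]
Differentiating in $\theta$ gives $\nabla\Phi=T\one$ and $\nabla^2\Phi=-H$. Thus $x$ is a second-order critical point if $T\one=0$ and $H\succeq0$. We always have $H\one=0$, which reflects the invariance of $\Phi$ under a global phase. Tightness is governed by the matrix $S$.

\begin{lemma}[\cite{BBS17}]\label{lem:cert}
For $x\in\TT^n$, the matrix $xx^*$ solves \eqref{eq:sdp} if and only if $T\one=0$ and $S\succeq0$. If in addition $S$ has rank $n-1$, then $xx^*$ is the only solution.
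\end{lemma}

Our first result shows that this certificate fails long before $\sigma$ reaches the order $\sqrt n$.

\begin{theorem}[Negative Result]\label{thm:neg}
There is an absolute constant $c_0>0$ such that, for every fixed $\ep\in(0,1)$, the following holds. If
\[
(1+\ep)\frac{n}{\log n}\leq\sigma^2\leq c_0n,
\]
then w.h.p.\ the relaxation \eqref{eq:sdp} has no rank-one solution.
\end{theorem}

Throughout this range $|z^*\hat x|^2/n^2\geq1-C\sigma^2/n$ w.h.p., by Lemma \ref{lem:loc} below. The failure is therefore not caused by a loss of statistical accuracy. The next theorem shows that the constant in the threshold is exact.

\begin{theorem}[Positive Result]\label{thm:pos}
Fix $\ep\in(0,1)$. If $\sigma^2\leq(1-\ep)n/\log n$, then w.h.p.\ $\hat x\hat x^*$ is the unique solution of \eqref{eq:sdp}.
\end{theorem}

The threshold has a simple interpretation. Each node feels a complex field that behaves like $1+\sqrt v\,\xi$, where $\re\xi$ and $\im\xi$ are independent $\cN(0,1)$ variables. This field is close to zero with probability about $e^{-1/(2v)}=e^{-n/\sigma^2}$. The first such node appears when $n/\sigma^2\approx\log n$, and it breaks the certificate.

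\section{The Landscape Beyond Tightness}\label{sec:landscape}

The condition $S\succeq0$ involves all complex directions. Local optimality involves only the real directions, through $H$. A node with a weak field can violate the first condition while it still has a single best phase. The following theorem shows that the landscape tolerates as many as $n^{1-o(1)}$ such nodes.

\begin{theorem}\label{thm:benign}
Fix $\ep\in(0,1)$. If $\sigma^2\leq(1-\ep)n/\log\log n$, then w.h.p.\ the only second-order critical points of \eqref{eq:mle} are $e^{i\varphi}\hat x$, $\varphi\in\RR$.
\end{theorem}

\begin{corollary}
Suppose that $(1+\ep)n/\log n\leq\sigma^2\leq(1-\ep)n/\log\log n$. Then w.h.p.\ the relaxation is not tight, and the gradient flow $\dot\theta=\nabla\Phi$ converges to an MLE from almost every starting point.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:neg}. Almost surely, $\Phi$ is a Morse function on $\TT^n$ modulo the global phase (Appendix \ref{app:tools}), so every trajectory converges to a critical point. By Theorem \ref{thm:benign}, each critical point other than the MLE has a direction of positive curvature. There are finitely many such points modulo the phase, and their stable manifolds have measure zero.
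\end{proof}

\begin{remark}\label{rem:sharp}
We do not prove that the level $n/\log\log n$ is sharp. The following heuristic suggests that it is. The proof is governed by the sum $\tau\sum_jh_j^{-2}$, where $h_j$ is the strength of the field at node $j$. The weak nodes contribute about $\frac12e^{-n/\sigma^2}\log n$ to it, and this passes from $o(1)$ to $\omega(1)$ at $n/\sigma^2\approx\log\log n$. The same sum appears in the de Almeida--Thouless stability condition for two-component spin glasses, where it diverges at zero temperature \cite{SY10}.
\end{remark}

\section{Proofs}\label{sec:proofs}

From now on, $n\geq C$ and $v\leq c$. We set
\[
\delta:=v^{2/5},\qquad I:=[1-3\delta,1+3\delta],\qquad \cW:=\{\|W\|\leq3\sqrt n\}.
\]
The event $\cW$ holds w.h.p. Lemmas stated without proof in this section are proved in Appendix \ref{app:aux}.

\subsection{Decoupling the Local Fields}\label{sec:dec}

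We begin with a coarse localization, similar to estimates in \cite{Bou16}.

\begin{lemma}\label{lem:loc}
There is an absolute constant $C_0$ such that, on $\cW$, every second-order critical point belongs to $\cL:=\{x\in\TT^n:1-|\mu|^2\leq C_0v\}$.
\end{lemma}

For $h\in\RR^n$, let $K(h)$ be the operator $P\diag(h)P$ on $V$. Let $X:=g\,\Id+G$ on $V$, where $g\sim\cN(0,\tau)$ and $G$ is an independent GOE matrix with off-diagonal variance $\tau$ and diagonal variance $2\tau$. The next lemma splits the randomness into scalar fields and couplings that are independent of them. Decompositions like the one in part (b) are known for Gaussian Laplacian matrices \cite{BDJ06,CLO22}.

\begin{lemma}\label{lem:dec}
Fix $x\in\TT^n$.
\begin{enumerate}
\item[(a)] $H$, $T\one$ and $PTP$ are independent, and $T\one\sim\cN(\im(\mu\bar x),vP)$. If $\psi,\phi_1,\dots,\phi_l\in V$ are orthonormal, then the variables $\phi_k^\top T\psi$ are independent Gaussians of variance $\tau$.
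\item[(b)] Let $h_j\sim\cN(\re(\mu\bar x_j),v)$ be independent of each other and of $X$. As operators on $V$,
\[
H\overset{d}{=}K(h)+X-D(x),
\]
where $D(x)$ is deterministic and $0\preceq D(x)\preceq(1-|\mu|^2)\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z=\bar xx^\top/n+A+iB$, where $A$ is symmetric, $B$ is antisymmetric, both have zero diagonal, and their entries above the diagonal are i.i.d.\ $\cN(0,\tau)$. The matrix $H$ depends only on $A$, and $T$ depends only on $B$. The law of $B$ is invariant under orthogonal conjugation. Writing $B$ in an orthonormal basis that contains $\one/\sqrt n$ gives (a).

For (b), let $L:=\diag(A\one)-A$ and $D(x):=P\re(\bar xx^\top)P/n$. Then $H=K(\re(\mu\bar x))+L-D(x)$ on $V$. The matrix $D(x)$ is positive semidefinite with trace $1-|\mu|^2$. For $\psi,\phi\in V$,
\[
\operatorname{Cov}(\psi^\top L\psi,\phi^\top L\phi)=\tau\sum_{j<k}(\psi_j-\psi_k)^2(\phi_j-\phi_k)^2
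=v\sum_j\psi_j^2\phi_j^2+\tau\|\psi\|^2\|\phi\|^2+2\tau\langle\psi,\phi\rangle^2 .
\]
The three terms are the covariances produced by $K(h)$, $g\,\Id$ and $G$, respectively.
\end{proof}

Let $\cE$ be a phase-invariant property of $(x,H,T)$. Let $N(\cE)$ count the second-order critical points in $\cL$ that have this property, modulo the global phase. For $F\geq0$ on $\RR^n$, define
\begin{equation}\label{eq:I}
\cI[F]:=\frac{\sqrt{2\pi\tau}}{2\pi}\int_{\cL}\int_{\RR^n}F(h)\prod_{j=1}^n\frac{1}{2\pi v}\exp\Big(-\frac{|h_jx_j-\mu|^2}{2v}\Big)\dd h\dd\theta .
\end{equation}

\begin{lemma}\label{lem:kr}
Realize $H$ as in Lemma \ref{lem:dec}(b), with $(h,X)$ independent of $T$. Suppose that for all $x\in\cL$ and all $h$,
\[
\EE\big[\detp(K(h)+X)\,1_{\cE\cap\{H\succeq0\}}\,\big|\,h,\ T\one=0\big]\leq F(h).
\]
Then $\EE N(\cE)\leq\cI[F]$.
\end{lemma}

\begin{proof}
The quotient of $\TT^n$ by the global phase is a flat torus with tangent space $V$, and each orbit has length $2\pi\sqrt n$. By the Kac--Rice formula and Lemma \ref{lem:dec}(a),
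\[
\EE N(\cE)=\frac{1}{2\pi\sqrt n}\int_{\cL}\frac{\exp\big(-\sum_j(\im\mu\bar x_j)^2/2v\big)}{(2\pi v)^{(n-1)/2}}\ \EE\big[\detp(H|_V)1_\cE\,\big|\,T\one=0\big]\dd\theta .
\]
Since $D(x)\succeq0$, we have $\detp(H|_V)\leq\detp(K(h)+X)1_{H\succeq0}$. It remains to insert the density of $h$ and to use $(h_j-\re\mu\bar x_j)^2+(\im\mu\bar x_j)^2=|h_jx_j-\mu|^2$.
\end{proof}

\subsection{The Truncation Trick}\label{sec:trunc}

By Lemma \ref{lem:kr}, the central quantity is
\[
J(h):=\EE\detp(K(h)+X).
\]
When no field is too small, the couplings have almost no effect on it.

\begin{lemma}\label{lem:det}
Let $K\succ0$ on $V$. Then $\EE\detp(K+X)\geq\det K$. If $\alpha:=\tau\tr K^{-2}\leq1/4$, then also $\EE\detp(K+X)\leq(1+C\alpha)\det K$.
\end{lemma}

The lemma gives no upper bound when some fields are tiny or negative. To cover that case, choose a level $u>0$ and let
\[
h'_j:=\max(h_j,u),\qquad h''_j:=2h'_j-h_j .
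\]
Thus $h'$ truncates the extreme fields, $h''$ reflects them across $u$, and all other fields are unchanged. The function $J$ is log-concave by Pr\'ekopa's theorem, and $h'$ is the midpoint of $h$ and $h''$. Hence
\begin{equation}\label{eq:trick}
J(h)\leq\frac{J(h')^2}{J(h'')}.
\end{equation}
Lemma \ref{lem:det} applies to both terms on the right. Choosing $u$ according to $h$ gives a bound by a sum of products. To state it, let
\[
u_k:=\frac{2^kv^{1/8}}{\sqrt n},\qquad \cK:=\{k\geq0:u_k\leq2v^{1/8}\},\qquad b_k(t):=\frac{6u_k^2}{u_k+|t|},
\]
and let $a_0:=1$ and $a_k:=\exp(-nu_k^2/(4\sqrt v))$ for $k\geq1$.

\begin{lemma}\label{lem:trunc}
If $\av(h-1)^2\leq9\delta^2$, then
\[
J(h)\leq(1+Cv^{1/8})\sum_{k\in\cK}a_k\prod_{j=1}^n\big((h_j)_++b_k(h_j)\big).
\]
\end{lemma}

To integrate such products, we replace $\mu$ in \eqref{eq:I} by a real parameter $r$. For $(\theta,t)\in[0,2\pi)\times\RR$, let
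\[
\nu_r(\theta,t):=\frac{1}{2\pi v}\exp\Big(-\frac{|te^{i\theta}-r|^2}{2v}\Big),\qquad \bar\nu:=\sup_{r\in I}\nu_r .
\]
Note that $t_+\nu_r$ is the probability density of $r+\sqrt v\,\xi$ in polar coordinates, and that $\int|t|\nu_r=2$. Define
\[
\cJ[F]:=\frac{1}{\sqrt{2\pi\tau}}\int_I\iint F(h)\exp\Big(-\frac{\big(\sum_j(h_j-1)\cos\theta_j\big)^2}{2nv}\Big)\prod_{j=1}^n\nu_r(\theta_j,h_j)\dd h\dd\theta\dd r .
\]

\begin{lemma}\label{lem:int}
The following bounds hold.
\begin{enumerate}
\item[(a)] For every event $\mathcal A$ determined by $X$, we have $\cI\big[\EE\detp(K(\cdot)+X)1_{\mathcal A}\big]\leq(C/v)^n\,\PP(\mathcal A)^{1/2}$. In particular, $\cI[J]\leq(C/v)^n$.
\item[(b)] Let $0\leq F\leq J$, and let $F_1\geq0$ satisfy $F\leq F_1$ on $\{\av(h-1)^2\leq4\delta^2\}$. Then $\cI[F]\leq(1+C\delta)\cJ[F_1]+e^{-n}$.
\item[(c)] $\cJ[\prod_j(h_j)_+]\leq1+Cv^{1/4}$. If $f\geq0$ and $\eta:=\int f(t)\bar\nu(\theta,t)\dd\theta\dd t\leq v^{1/10}$, then
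\[
\cJ\Big[\prod_j\big((h_j)_++f(h_j)\big)-\prod_j(h_j)_+\Big]\leq C(e^{2n\eta}-1).
\]
\end{enumerate}
\end{lemma}

\subsection{Proof Sketch of Theorem \ref{thm:benign}}

The full proof is in Appendix \ref{app:benign}. There is always at least one local maximum, so it suffices to bound the expected number by $1+o(1)$. The main term $\prod_j(h_j)_+$ integrates to $1+o(1)$. The correction $b_k$ has mass roughly $u_k^2(1+e^{-n/\sigma^2}\log n)$, because $\int\dd t/(u_k+|t|)$ is logarithmic. The hypothesis on $\sigma$ makes $e^{-n/\sigma^2}\log n$ small, and then all corrections vanish.

\subsection{Proof Sketch of Theorem \ref{thm:pos}}

The full proof is in Appendix \ref{app:pos}. When $ne^{-n/\sigma^2}$ is polynomially small, configurations containing a weak field contribute $o(1)$ to the count. So $H$ has a spectral gap of constant size. Since $\|T\|=O(\sqrt v)$, the matrix $S=H-iT$ inherits this gap.

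\subsection{Proof Sketch of Theorem \ref{thm:neg}}

The full proof is in Appendix \ref{app:neg}. Let $\psi$ be the softest direction of $H$. It is selected using $H$ alone, so $T\psi$ is a fresh Gaussian vector. Testing $S$ against $\psi+i\phi$, with $\phi$ built from $T\psi$, gives a negative value unless $H$ has a gap $w=v^8$. If $H$ does have this gap, we can push every field in $[-w/4,w/4]$ below zero at a bounded cost per node. Negative fields have very small weight in Lemma \ref{lem:trunc}, so weak fields are in effect forbidden. Above the threshold, avoiding all of them is extremely unlikely.

\section{Conclusion}

We have shown that the semidefinite relaxation of phase synchronization loses tightness at $\sigma^2=(1+o(1))n/\log n$, and that the landscape of the likelihood stays benign up to $\sigma^2=(1-o(1))n/\log\log n$. Both results come from tracking the nodes with the weakest local fields.

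Three questions are left open. We expect spurious local maxima to appear above $n/\log\log n$, as explained in Remark \ref{rem:sharp}, but we have not proved it. Theorem \ref{thm:neg} does not cover $\sigma^2>c_0n$. Finally, our convergence statement is qualitative, and it would be useful to bound the running time of local search between the two noise levels.

\newpage
\appendix
\begin{center}\LARGE\textbf{Appendix}\end{center}

\section{Proof of Theorem \ref{thm:benign}}\label{app:benign}

The hypothesis says that $1/(2v)\geq(\log\log n)/(1-\ep)$. In particular $v\to0$, and we may assume $3\delta\leq\ep/8$.

\paragraph*{\underline{Step 1}: The mass of the corrections.}
We claim that
\begin{equation}\label{eq:eta}
\eta_k:=\int b_k(t)\,\bar\nu(\theta,t)\dd\theta\dd t\leq C_\ep v^{-1/10}u_k^2\qquad\text{for all }k\in\cK .
\end{equation}
For $|t|\geq\ep/8$ we have $b_k(t)\leq C_\ep u_k^2|t|$, and
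\[
\int|t|\,\bar\nu=2\int_\CC\sup_{r\in I}\frac{e^{-|y-r|^2/2v}}{2\pi v}\dd y=2\Big(1+\frac{6\delta}{\sqrt{2\pi v}}\Big)\leq Cv^{-1/10}.
\]
For $|t|\leq\ep/8$ and $r\in I$ we have $|te^{i\theta}-r|\geq1-\ep/4$. Hence
\begin{equation}\label{eq:weak}
\int\bar\nu(\theta,t)\dd\theta\leq v^{-1}e^{-(1-\ep/4)^2/2v}\qquad\text{for }|t|\leq\ep/8 .
\end{equation}
Moreover,
\[
\int_{-1}^1b_k(t)\dd t\leq12u_k^2\log(1+1/u_0)\leq Cu_k^2v^{-1}\log n .
\]
So this range contributes at most $Cu_k^2\,v^{-2}e^{-(1-\ep/4)^2/2v}\log n$. This expression increases with $v$ for small $v$, and $(1-\ep/4)^2/(1-\ep)\geq1+\ep/2$. It is therefore at most
\[
C_\ep u_k^2(\log\log n)^2(\log n)^{-\ep/2}=o(u_k^2).
\]
This proves \eqref{eq:eta}.

\paragraph*{\underline{Step 2}: Sum over the truncation levels.}
By \eqref{eq:eta}, $\eta_k\leq C_\ep v^{3/20}\leq v^{1/10}$ for all $k\in\cK$, so Lemma \ref{lem:int}(c) applies with $f=b_k$. For $k=0$ we have $n\eta_0\leq C_\ep v^{3/20}\to0$, and thus
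\[
\cJ\Big[\prod_j\big((h_j)_++b_0(h_j)\big)\Big]\leq1+o(1).
\]
For $k\geq1$ we have $2n\eta_k\leq nu_k^2/(8\sqrt v)=4^kv^{-1/4}/8$. Therefore
\begin{equation}\label{eq:tail}
\sum_{k\in\cK,\,k\geq1}a_k\,\cJ\Big[\prod_j\big((h_j)_++b_k(h_j)\big)\Big]\leq C\sum_{k\geq1}\exp\big(-4^kv^{-1/4}/8\big)=o(1).
\end{equation}

\paragraph*{\underline{Step 3}: Uniqueness.}
Let $N$ be the number of second-order critical points in $\cL$, modulo the global phase. Lemmas \ref{lem:kr}, \ref{lem:trunc} and \ref{lem:int}(b), together with Step 2, give $\EE N\leq\cI[J]\leq1+o(1)$. On $\cW$, Lemma \ref{lem:loc} shows that $N$ counts all second-order critical points, and so $N\geq1$. Hence
\[
\PP(\cW\cap\{N\geq2\})\leq\EE[(N-1)1_\cW]\leq\EE N-\PP(\cW)\leq o(1).\tag*{$\square$}
\]

\section{Proof of Theorem \ref{thm:pos}}\label{app:pos}

The hypothesis is stronger than that of Theorem \ref{thm:benign}, so \eqref{eq:eta}--\eqref{eq:tail} remain valid.

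\paragraph*{\underline{Step 1}: A spectral gap for $H$.}
Let $\cE:=\{\lambda_{\min}(H|_V)<\ep/32\}$. For $x\in\cL$ we have
\[
K(h)+X-D(x)\succeq\big(\min_jh_j-\|X\|-C_0v\big)\Id .
\]
So for large $n$, the event $\cE$ forces $\|X\|\geq\ep/16$ or $\min_jh_j\leq\ep/8$. By Lemma \ref{lem:kr},
\[
\EE N(\cE)\leq\cI\big[\EE\detp(K(\cdot)+X)1_{\|X\|\geq\ep/16}\big]+\cI\big[J\,1_{\min_jh_j\leq\ep/8}\big].
\]
By Lemma \ref{lem:int}(a) and \eqref{eq:Xnorm}, the first term is at most $(C/v)^ne^{-c_\ep n/v}=o(1)$.

For the second term, let $f(t):=b_0(t)+t_+1_{t\leq\ep/8}$. If $h_l\leq\ep/8$ for some $l$, then $(h_l)_++f(h_l)=2(h_l)_++b_0(h_l)$. It follows that
\[
1_{\min_jh_j\leq\ep/8}\prod_j\big((h_j)_++b_0(h_j)\big)\leq\prod_j\big((h_j)_++f(h_j)\big)-\prod_j(h_j)_+ .
\]
By \eqref{eq:weak}, the mass $\eta=\int f\bar\nu$ is at most $\eta_0+v^{-1}e^{-(1-\ep/4)^2/2v}$. Thus $\eta\leq v^{1/10}$. Since $1/(2v)\geq(\log n)/(1-\ep)$, we also have
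\[
n\eta\leq n\eta_0+C_\ep n^{-\ep/2}\log n\to0 .
\]
Lemma \ref{lem:trunc}, Lemma \ref{lem:int}(b,c) and \eqref{eq:tail} now show that the second term is $o(1)$. Hence w.h.p.\ the MLE satisfies $H|_V\succeq(\ep/32)\Id$.

\paragraph*{\underline{Step 2}: The certificate.}
At the MLE we have $T\one=0$, so $S\one=0$ and $T=PTP$. On $\cW$,
\[
\|T\|\leq\frac{\|P\hat x\|^2}{n}+\frac{\sigma\|W\|}{n}\leq C_0v+3\sqrt{2v}=o(1).
\]
So $S=H-iT$ is positive definite on the complexification of $V$. Lemma \ref{lem:cert} completes the proof.\qed

\section{Proof of Theorem \ref{thm:neg}}\label{app:neg}

Let $w:=v^8$. Suppose that $\cW$ holds and that $xx^*$ solves \eqref{eq:sdp}. Then $T\one=0$ and $S\succeq0$. In particular $H\succeq0$, so $x\in\cL$. Also $\tr H\leq x^*Yx/n\leq\|Y\|\leq2n$. Therefore the probability of tightness is at most $\PP(\cW^c)+\EE N(\cE_1)+\EE N(\cE_2)$, where
\[
\cE_1:=\{S\succeq0,\ \tr H\leq2n,\ \lambda_{\min}(H|_V)<w\},\qquad \cE_2:=\{H|_V\succeq w\,\Id\}.
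\]

\paragraph*{\underline{Step 1}: An adversarial direction bounds $N(\cE_1)$.}
Fix $x$ and condition on $(h,X)$. We may assume that $H\succeq0$, $\tr H\leq2n$ and $\lambda_{\min}(H|_V)<w$. At most $n/2$ eigenvalues of $H$ exceed $4$. So with $l:=\lceil n/3\rceil$ we can choose orthonormal eigenvectors $\psi,\phi_1,\dots,\phi_l\in V$, depending only on $H$, such that
\[
\psi^\top H\psi<w,\qquad \phi_k^\top H\phi_k\leq4\quad(1\leq k\leq l).
\]
Let $y_k:=\phi_k^\top T\psi$ and $\phi:=\frac14\sum_ky_k\phi_k$. Then
\[
(\psi+i\phi)^*S(\psi+i\phi)=\psi^\top H\psi+\phi^\top H\phi-2\phi^\top T\psi\leq w-\tfrac14\|y\|^2 .
\]
Thus $S\succeq0$ requires $\|y\|^2\leq4w$.

By Lemma \ref{lem:dec}(a), given $(h,X)$ and $T\one=0$, the $y_k$ are independent Gaussians of variance $\tau$. Their joint density is at most $(2\pi\tau)^{-l/2}$, and a ball of radius $R$ in $\RR^l$ has volume at most $(2\pi eR^2/l)^{l/2}$. So the conditional probability that $\|y\|^2\leq4w$ is at most
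\[
\Big(\frac{4ew}{l\tau}\Big)^{l/2}\leq(12ev^7)^{n/6}.
\]
Lemmas \ref{lem:kr} and \ref{lem:int}(a) give
\[
\EE N(\cE_1)\leq(12ev^7)^{n/6}(C/v)^n\leq(Cv^{1/6})^n ,
\]
which tends to zero if $c_0$ is small enough.

\paragraph*{\underline{Step 2}: A gap penalizes every weak field.}
On $\cE_2$ we have $K(h)+X\succeq w\,\Id$. Hence $\EE N(\cE_2)\leq\cI[J_w]$, where
\[
J_w(h):=\EE\big[\detp(K(h)+X)1_{K(h)+X\succeq w\Id}\big]\leq J(h).
\]
Let $U:=\{j:|h_j|\leq w/4\}$ and $\tilde h:=h-\frac w2\one_U$. The operator $K(h)-K(\tilde h)$ is positive semidefinite, with rank at most $|U|$ and norm at most $w/2$. Subtracting it from an operator that is at least $w\,\Id$ preserves positivity and divides the determinant by at most $2^{|U|}$. Therefore
\[
J_w(h)\leq2^{|U|}J(\tilde h).
\]
If $\av(h-1)^2\leq4\delta^2$, then $\av(\tilde h-1)^2\leq9\delta^2$, and Lemma \ref{lem:trunc} applies to $\tilde h$. For $j\in U$ we have $\tilde h_j\leq-w/4$, so that
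\[
2\big((\tilde h_j)_++b_k(\tilde h_j)\big)\leq48u_k^2/w .
\]
For $j\notin U$ we have $b_k(h_j)\leq24u_k^2/\max(|h_j|,w)$. Consequently
\begin{equation}\label{eq:Jw}
J_w(h)\leq C\sum_{k\in\cK}a_k\prod_j\Omega_k(h_j),\qquad \Omega_k(t):=t\,1_{t>w/4}+\frac{48u_k^2}{\max(|t|,w)} .
\end{equation}

\paragraph*{\underline{Step 3}: Bound $N(\cE_2)$.}
Let $r\in I$. Then
\[
\int t\,1_{t>w/4}\,\nu_r=1-\PP\big(|r+\sqrt v\,\xi|\leq w/4\big)\leq1-q,\qquad q:=\frac{v^{15}}{32}\,e^{-(1+4\delta)^2/2v}.
\]
Splitting the integral at $|t|=1/2$ gives
\[
\int\frac{\nu_r}{\max(|t|,w)}\leq4\int|t|\nu_r+\frac{1}{wv}e^{-(1/2-3\delta)^2/2v}\leq9 .
\]
So $\int\Omega_k\nu_r\leq1-q+Cu_k^2$. We apply Lemma \ref{lem:int}(b) to \eqref{eq:Jw} and bound the exponential factor in $\cJ$ by one. This gives
\[
\EE N(\cE_2)\leq\frac{C\delta}{\sqrt\tau}\,e^{-nq}\sum_{k\in\cK}a_ke^{Cnu_k^2}+e^{-n}\leq Cne^{-nq}+e^{-n}.
\]
The last step uses $v\geq1/(2\log n)$ and the bound $a_ke^{Cnu_k^2}\leq\exp(-4^kv^{-1/4}/8)$ for $k\geq1$.

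It remains to estimate $q$. If $v\leq(\log n)^{-1/2}$, then $\delta\to0$, and the hypothesis $1/(2v)\leq(\log n)/(1+\ep)$ gives $q\geq n^{-(1+o(1))/(1+\ep)}$. Otherwise $q\geq e^{-C\sqrt{\log n}}$. In both cases $nq\geq n^{c_\ep}$, so $\EE N(\cE_2)\to0$.\qed

\section{Auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:loc}}

Let $\Delta:=\sigma W/n$ and $s:=3\sqrt{2v}$, so that $\|\Delta\|\leq s$ on $\cW$. Rotate $x$ so that $\mu=m\geq0$. The condition $T\one=0$ reads $m\sin\theta_j=\im(\bar x_j(\Delta x)_j)$. Hence
\begin{equation}\label{eq:first}
m^2\av\sin^2\theta\leq s^2 .
\end{equation}
Next, apply $H\succeq0$ to the vectors $\cos\theta$ and $\sin\theta$ and add the two inequalities. This gives
\[
\sum_{j,k}(\re Z_{jk})R_{jk}\geq0,\qquad R_{jk}:=1-\cos(\theta_j-\theta_k).
\]
The signal part of this sum equals $n\big(m^2-\frac12-\frac12|\av x^2|^2\big)$. The noise part is at most $s\|R\|_*$, where $\|\cdot\|_*$ is the nuclear norm.

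Let $y:=x-m\one$. Then $R_{jk}=\frac12|y_j|^2+\frac12|y_k|^2-\re(y_j\bar y_k)$, with $|y_j|\leq2$ and $\|y\|^2=n(1-m^2)$. So
\[
\|R\|_*\leq2\sqrt n\|y\|+\|y\|^2\leq3n\sqrt{1-m^2},
\]
and therefore
\begin{equation}\label{eq:second}
m^2\geq\tfrac12+\tfrac12|\av x^2|^2-3s\sqrt{1-m^2}.
\end{equation}
For small $v$, this gives $m^2\geq1/3$. Then \eqref{eq:first} gives $\re\av x^2=1-2\av\sin^2\theta\geq1-6s^2$. Returning to \eqref{eq:second}, we find $1-m^2\leq6s^2+3s\sqrt{1-m^2}$. Hence $1-m^2\leq21s^2$.\qed

\subsection{Proof of Lemma \ref{lem:det}}

\paragraph*{\underline{Lower bound}.}
For every symmetric $M$ and every vector $y$, the function $t\mapsto\detp(M+tyy^\top)$ is convex. Indeed, it is either identically zero or the positive part of an affine function.

Let $X_p:=\sqrt{\tau/p}\sum_{l\leq p}\epsilon_ly_ly_l^\top$, where the $y_l$ are independent standard Gaussian vectors in $V$ and the $\epsilon_l$ are independent random signs. Applying Jensen's inequality to one sign at a time gives $\EE\detp(K+X_p)\geq\det K$. The covariance of $\psi^\top X_p\psi$ and $\phi^\top X_p\phi$ is $\tau(\|\psi\|^2\|\phi\|^2+2\langle\psi,\phi\rangle^2)$, which is also the covariance for $X$. By the central limit theorem, $X_p$ converges in law to $X$ as $p\to\infty$, and its moments of every order stay bounded. The lower bound follows.

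\paragraph*{\underline{Upper bound}.}
By orthogonal invariance, we may take $K=\diag(\kappa_1,\dots,\kappa_{n-1})$. Let $B'$ be antisymmetric with i.i.d.\ $\cN(0,\tau)$ entries above the diagonal, and let $t,g'\sim\cN(0,\tau)$. All of these are independent of each other and of $X$.

Each principal minor of $B'$ of even order $k$ is a squared Pfaffian, with mean $(k-1)!!\,\tau^{k/2}=\EE(g')^k$. The principal minors of odd order vanish. Let $M$ be real symmetric. Diagonalizing $M$ and expanding in principal minors, we get
\[
\EE\det(M+it\,\Id+B')=\EE\det(M+(it+g')\Id)=\det M,
\]
because $g'+it$ is rotation invariant in $\CC$. We apply this with $M=K+g\,\Id+G$. Note that $\Gamma:=G+B'$ has i.i.d.\ $\cN(0,2\tau)$ entries.

Let $\chi:=\tau\sum_j\kappa_j^{-1}$. For every polynomial $p$, a shift of contour gives
\[
\EE p(it)=e^{\chi^2/2\tau}\,\EE\big[p(it-\chi)e^{-i\chi t/\tau}\big].
\]
Taking absolute values yields
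\[
|\det(K+X)|\leq e^{\chi^2/2\tau}\,\EE_{t,B'}\big|\det(K+(g-\chi+it)\Id+\Gamma)\big| .
\]
Now take expectations and substitute $g\to g+\chi$. This multiplies the density of $g$ by $e^{-\chi^2/2\tau-\chi g/\tau}$. With $\zeta:=g+it$, we obtain
\begin{equation}\label{eq:shift}
\EE|\det(K+X)|\leq\EE\big[e^{-\chi g/\tau}\,|\det(K+\zeta\,\Id+\Gamma)|\big].
\end{equation}

Distinct principal minors of $\Gamma$ are orthogonal in $L^2$, and one of order $k$ has second moment $k!(2\tau)^k$. Let $\gamma$ be a standard exponential variable, so that $\EE\gamma^k=k!$. Then
\[
\EE_\Gamma|\det(K+\zeta\,\Id+\Gamma)|^2=\EE_\gamma\prod_j\big(|\kappa_j+\zeta|^2+2\tau\gamma\big)
\leq(\det K)^2\,\EE_\gamma\exp\Big(\frac{2\chi g+\alpha|\zeta|^2}{\tau}+2\alpha\gamma\Big).
\]
The inequality applies $1+y\leq e^y$ to each factor divided by $\kappa_j^2$. By Cauchy--Schwarz in $\Gamma$, the right side of \eqref{eq:shift} is at most
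\[
\det K\cdot\EE e^{\alpha|\zeta|^2/2\tau}\cdot(\EE e^{2\alpha\gamma})^{1/2}=\frac{\det K}{(1-\alpha)\sqrt{1-2\alpha}}\leq(1+C\alpha)\det K.\tag*{$\square$}
\]

\subsection{Proof of Lemma \ref{lem:trunc}}

Let $k\geq0$ be the smallest index such that $\av\max(h,u_k)^{-2}\leq v^{-1/2}$. If $k\geq1$, then minimality gives $u_{k-1}<v^{1/4}$. So $k\in\cK$ in all cases. Define $h'$ and $h''$ using the level $u:=u_k$.

For a vector $y$ with positive entries, $\det K(y)=\av(1/y)\prod_jy_j$. By eigenvalue interlacing,
\[
\tau\tr K(h')^{-2}\leq v\av(h')^{-2}\leq\sqrt v .
\]
We combine \eqref{eq:trick}, Lemma \ref{lem:det} and the inequality $\av(1/h'')\geq1/\av h''$ to get
\[
J(h)\leq(1+C\sqrt v)\,\big(\av(1/h')\big)^2\,(\av h'')\prod_j\omega(h_j),\qquad
\omega(t):=\begin{cases}t,&t\geq u,\\ u^2/(2u-t),&t<u.\end{cases}
\]
Since $u\leq1$, we have $|h'_j-1|\leq|h_j-1|$. By Cauchy--Schwarz,
\[
\av(1/h')\leq1+\av\frac{|h'-1|}{h'}\leq1+3\delta v^{-1/4}.
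\]
Also $\av h''\leq\av|h|+2u\leq1+3\delta+4v^{1/8}$. Hence $J(h)\leq(1+Cv^{1/8})\prod_j\omega(h_j)$.

Let $\rho(t):=u^2/(4\max(t,u/2)^2)$, which lies in $[0,1]$. If $k\geq1$, the minimality of $k$ gives $\sum_j\rho(h_j)>nu^2/(4\sqrt v)$. So $1\leq a_k\prod_je^{\rho(h_j)}$, and this is trivially true for $k=0$ as well.

It remains to check that $\omega(t)e^{\rho(t)}\leq t_++b_k(t)$. For $t\geq u$, the left side is at most $t+u^2/(2t)\leq t+u^2/(u+t)$. For $t<u$, it is at most $2eu^2/(u+|t|)\leq b_k(t)$.\qed

\subsection{Proof of Lemma \ref{lem:int}}

\paragraph*{\underline{Part (a)}.}
We have $\detp M\leq e^{\tr M}$, $\tr K(h)\leq\sum_j|h_j|$ and $\operatorname{Var}(\tr X)=(n^2-1)\tau\leq nv$. By Cauchy--Schwarz,
\[
\EE[\detp(K(h)+X)1_{\mathcal A}]\leq e^{\sum_j|h_j|+nv}\,\PP(\mathcal A)^{1/2}.
\]
Let $Q(a):=\sum_j|h_jx_j-a|^2$ for $a\in\CC$. Since $Q(\mu)\geq\sum_j(|h_j|-1)_+^2$,
\begin{equation}\label{eq:crude}
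\iint e^{\sum_j|h_j|+nv}\,(2\pi v)^{-n}e^{-Q(\mu)/4v}\dd h\dd\theta\leq(C/v)^n .
\end{equation}
This proves (a), and it uses only half of the Gaussian exponent in \eqref{eq:I}.

\paragraph*{\underline{Part (b)}.}
By $F\leq J$ and \eqref{eq:crude}, the region $Q(\mu)>n\delta^2$ contributes at most $(C/v)^ne^{-n\delta^2/4v}\leq e^{-n}$ to $\cI[F]$.

Now suppose that $Q(\mu)\leq n\delta^2$ and $x\in\cL$. We have $|h_j-1|\leq|h_jx_j-\mu|+|x_j-\mu|$ and $\av|x-\mu|^2=1-|\mu|^2\leq\delta^2$. So $\av(h-1)^2\leq4\delta^2$, and $F(h)\leq F_1(h)$.

Let $a_*:=\frac1n\sum_jh_jx_j$. Then $|a_*-\mu|\leq\delta$, and for every $a\in\CC$,
\[
Q(\mu)+n|a-a_*|^2=Q(a)+n|a_*-\mu|^2 .
\]
Multiply by $-1/(2v)$, exponentiate, and integrate over the disc $|a-a_*|\leq\delta$. On this disc $|a|\in I$. Therefore
\[
2\pi\tau\big(1-e^{-\delta^2/2\tau}\big)\,e^{-Q(\mu)/2v}\leq\int_{|a|\in I}e^{-Q(a)/2v}\,e^{-n|a_*-\mu|^2/2v}\dd a .
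\]
We insert this bound in \eqref{eq:I}, replace $F$ by $F_1$, and drop the remaining constraints. The integrand is then invariant under a simultaneous rotation of $a$ and $x$. So we may take $a=r\in I$, at the price of a factor $2\pi r\leq2\pi(1+3\delta)$. Finally,
\[
n|a_*-\mu|\geq\Big|\sum_j(h_j-1)\cos\theta_j\Big|\qquad\text{and}\qquad e^{-\delta^2/2\tau}\leq\delta .
\]
This gives (b).

\paragraph*{\underline{Part (c)}.}
Let $(\theta_j,h_j)$ be i.i.d.\ with density $t_+\nu_r$. We claim that for every $1\leq l\leq n$ and every $\beta\in\RR$,
\begin{equation}\label{eq:kernel}
\frac1{\sqrt{2\pi\tau}}\int_I\EE\exp\Big(-\frac{\big(\beta+\sum_{j\leq l}(h_j-1)\cos\theta_j\big)^2}{2nv}\Big)\dd r\leq\frac nl\,(1+Cv^{1/4}).
\end{equation}
Write $h_je^{i\theta_j}=r+\sqrt v\,\xi_j$. Then $(h_j-1)\cos\theta_j=r+\sqrt v\re\xi_j-\cos\theta_j$. Since $|e^{i\theta_j}-1|\leq2\sqrt v|\xi_j|/r$, we have $0\leq1-\cos\theta_j\leq Cv|\xi_j|^2$. Let $m(r):=\EE\cos\theta_j$. It follows that
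\[
\operatorname{Var}(\cos\theta_j)\leq Cv^2,\qquad |m'(r)|=v^{-1/2}\,\big|\EE[(\cos\theta_j-1)\re\xi_j]\big|\leq C\sqrt v,
\]
where the formula for $m'$ comes from differentiating the Gaussian density. Consequently
\[
\frac{\beta+\sum_{j\leq l}(h_j-1)\cos\theta_j}{\sqrt{nv}}=y(r)+\Xi+R,\qquad y(r):=\frac{\beta+l(r-m(r))}{\sqrt{nv}},
\]
where $\Xi\sim\cN(0,l/n)$ and $\EE R^2\leq Cv$.

The function $y\mapsto e^{-y^2/2}$ is $1$-Lipschitz. Using this fact and Chebyshev's inequality, we bound the expectation in \eqref{eq:kernel} by
\[
\EE e^{-(y+\Xi)^2/2}+C\min\Big(\sqrt v,\frac1{1+y^2}\Big)\qquad\text{at }y=y(r).
\]
The integral of this bound over $y\in\RR$ is at most $\sqrt{2\pi}+Cv^{1/4}$. Since $y'(r)\geq(1-C\sqrt v)\,l/\sqrt{nv}$, a change of variables proves \eqref{eq:kernel}. The case $l=n$, $\beta=0$ is the first assertion of (c).

For the second assertion, expand the product according to the nonempty set $U$ of indices that carry the factor $f$. For $j\in U$, bound $\nu_r$ by $\bar\nu$, which does not depend on $r$.

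If $|U|=k<n$, fix the variables indexed by $U$ and apply \eqref{eq:kernel} with $l=n-k$. Since $n/(n-k)\leq k+1\leq2^k$, these terms add up to at most
\[
C\sum_{k\geq1}\binom nk(2\eta)^k\leq C(e^{2n\eta}-1).
\]
The term with $|U|=n$ is at most $\eta^n|I|/\sqrt{2\pi\tau}\leq C\eta\sqrt n\,v^{(n-2)/10}\leq C\eta$.\qed

\section{Technical Toolbox}\label{app:tools}

\paragraph*{Kac--Rice formula \cite[Chapter 6]{AW09}.}
Let $\Phi$ be a smooth function on a flat torus that depends affinely on a finite-dimensional Gaussian vector $Y$. Suppose that $\nabla\Phi(x)$ has a nondegenerate density $p_x$ at every $x$. Then for every nonnegative Borel function $\varphi$,
\[
\EE\sum_{x:\,\nabla\Phi(x)=0}\varphi(x,Y)=\int p_x(0)\,\EE\big[|\det\nabla^2\Phi(x)|\,\varphi(x,Y)\,\big|\,\nabla\Phi(x)=0\big]\dd x .
\]
Under the same hypothesis, the map $(x,Y)\mapsto\nabla\Phi(x)$ is a submersion. So $\Phi$ is almost surely a Morse function, by Sard's theorem. In our setting the hypothesis holds by Lemma \ref{lem:dec}(a).

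\paragraph*{Pr\'ekopa's theorem \cite{Pre73}.}
If $F(h,y)$ is jointly log-concave, then $h\mapsto\int F(h,y)\dd y$ is log-concave. We apply this to $\detp(K(h)+X)$ multiplied by the Gaussian density of $X$.

\paragraph*{Gaussian matrices \cite{BBS17,Ver18}.}
We have $\PP(\|W\|\leq3\sqrt n)\to1$. Moreover $\EE\|X\|\leq C\sqrt v$, and Gaussian concentration gives
\begin{equation}\label{eq:Xnorm}
\PP(\|X\|\geq t)\leq2e^{-cnt^2/v}\qquad\text{for all }t\geq C\sqrt v .
\end{equation}

\end{document}
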